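\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Leb}{\mathcal{L}^n}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}

\title[Harmonic singular extensions]{Harmonic singular extensions under a uniform weak-type estimate in every dimension and codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $2\le k\le n$ and let $\N$ be a compact manifold whose homotopy groups $\pi_1,\dots,\pi_{\max\{1,k-2\}}$ are finite, for instance $\Sp^{k-1}$ with $k\ge3$. Given a boundary datum with conical singularities of codimension $k$, we prove that its extensions to the $n$-dimensional ball that minimize the $p$-energy satisfy a weak-type Sobolev estimate which is uniform as $p\nearrow k$. Along a subsequence, they converge to a singular extension whose derivative is in weak $L^k$ and which is $k$-harmonic outside the support of a stationary varifold of codimension $k$. When $\pi_{k-1}$ is also finite, the estimate holds in the interior for arbitrary boundary data, with a universal constant.
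\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $1<p<\infty$, the traces on the sphere $\Sp^{n-1}$ of the functions in $W^{1,p}$ on the unit ball $\B\subset\R^n$ form the space $W^{1-1/p,p}$ \cite{Ga}, and the harmonic extension is a right inverse of the trace. For mappings into a compact connected Riemannian manifold $\N\subset\R^\nu$ without boundary, each integer exponent $k\in\{2,\dots,n\}$ brings an obstruction. If $\gamma:\Sp^{k-1}\to\N$ is not homotopic to a constant, the boundary values can force a singularity of the form $\gamma(x''/|x''|)$, where $x=(x',x'')\in\R^{n-k}\times\R^k$, and the derivative of this map just fails to be in $L^k$; see \cite{HL,VS}. It is then natural to look for an extension $U$ such that
\begin{equation}\label{weak}
\sup_{t>0}t^k\Leb(\{x\in\B\mid|\D U(x)|>t\})<\infty .
\end{equation}
In the critical dimension $n=k$, extensions with a controlled quantity \eqref{weak} were constructed by Petrache and Rivi\`ere for some spheres \cite{PR}, by Petrache and Van Schaftingen for all targets \cite{PVS}, and by Bulanyi and Van Schaftingen with an exponential bound \cite{BVS}.

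Those extensions are not solutions of a variational problem. To obtain a counterpart of the harmonic extension, one takes $p<k$ and a \emph{$p$-minimizing extension} of $u:\Sp^{n-1}\to\N$, that is, a minimizer of $\int_\B|\D U|^p$ among the maps in $W^{1,p}(\B,\N)$ with trace $u$, and lets $p\nearrow k$. The least energy then typically blows up like $1/(k-p)$. As for the Ginzburg--Landau relaxation \cite{BBH}, there are two questions: where the energy concentrates, and whether the maps converge.

The first question is well understood when $\N$ is $(k-2)$-connected with abelian fundamental group. The energy concentrates on a mass-minimizing chain of codimension $k$; see \cite{Sa,ABO,CO} for Ginzburg--Landau energies and \cite{CFP,CLOO} for the $p$-energy. These results identify the leading term of the energy, and do not bound the maps.

The second question requires an estimate of order one on a map of diverging energy, and has been answered in two situations. In the critical dimension $n=k$, the convergence is due to Hardt, Lin and Wang for spheres \cite{HLW}, and to Van Schaftingen and Van Vaerenbergh for all targets when $n=2$, together with a uniform weak-type estimate \cite{VV}. In codimension $k=2$, circle-valued maps can be treated by linear Hodge theory \cite{LR,St}. For targets with finite fundamental group, Bulanyi, Van Schaftingen and Van Vaerenbergh proved bounds in $W^{1,r}$, $r<2$, and convergence when $n=3$ \cite{BVV}; Canevari, Fu and Wang have recently studied the corresponding Ginzburg--Landau problem, locally in all dimensions and globally when $n=3$ \cite{CFW1,CFW2}. When $3\le k<n$, the compactness of minimizers was to our knowledge not known, even for $\N=\Sp^{k-1}$.

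We prove the uniform weak-type estimate, and hence the compactness, in every dimension and codimension. Our assumption on the target is that
\begin{equation}\label{hyp}
\pi_1(\N),\dots,\pi_{\max\{1,k-2\}}(\N)\text{ are finite.}
\end{equation}
For $k\ge3$, this is the condition under which the extension of traces meets no analytical obstruction for exponents in $(k-1,k)$ \cite{VS}. We say that $u:\Sp^{n-1}\to\N$ has \emph{conical singularities of codimension $k$} if it is smooth outside a closed, possibly empty, smooth submanifold $\Gamma$ of codimension $k$, and if $u(\exp_z(se))$ is a smooth function, up to $s=0$, of the small distance $s$ and of the point $(z,e)$ in the unit normal bundle of $\Gamma$. For $n=k$ this means that $u$ is smooth.

\begin{theorem}\label{thm_main}
Let $2\le k\le n$, let $\N$ satisfy \eqref{hyp} and let $u:\Sp^{n-1}\to\N$ have conical singularities of codimension $k$. There exists a constant $C$ such that for every $p\in[k-\frac14,k)$, every $p$-minimizing extension $U$ of $u$ and every $t>0$,
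\[
t^p\Leb(\{x\in\B\mid|\D U(x)|>t\})\le C .
\]
\end{theorem}

To describe the limit, let $S(U)$ be the closure in $\B$ of the top stratum of the singular set of $U$, that is, of the set of points at which $U$ has a nonconstant tangent map of the form $\gamma(x''/|x''|)$, up to a rotation.

\begin{theorem}\label{thm_limit}
Under the assumptions of Theorem~\ref{thm_main}, let $p_j\nearrow k$ and let $U_j$ be a $p_j$-minimizing extension of $u$. There are a map $U_*:\B\to\N$ and a relatively closed set $S_*\subset\B$ such that, along a subsequence:
\begin{enumerate}[label=(\roman*)]
\item $U_j\to U_*$ strongly in $W^{1,r}(\B)$ for every $r<k$ and in $W^{1,k}_{\mathrm{loc}}(\B\setminus S_*)$; the map $U_*$ has trace $u$ and satisfies \eqref{weak};
\item $U_*$ minimizes the $k$-energy in every ball compactly contained in $\B\setminus S_*$;
\item $S(U_j)\cup\Sp^{n-1}\to S_*\cup\Sp^{n-1}$ in the Hausdorff distance, and for every $s>0$ one has $\Leb(\{x\in\B\mid\dist(x,S_*)<s\})\le Cs^k$;
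\item $(k-p_j)|\D U_j|^{p_j}\Leb$ converges weakly in $\B$ to the weight of a stationary rectifiable $(n-k)$-varifold with support $S_*$, whose density lies between two positive constants.
\end{enumerate}
\end{theorem}

When $n=k$, (iv) means that $S_*$ is finite and that the limit measure is atomic. The Hausdorff convergence of singular sets was suggested in \cite{BVV} for $n=3$ and $k=2$; (iii) establishes it for the top strata.

When one more homotopy group is finite, the boundary datum plays no role in the interior.

\begin{theorem}\label{thm_universal}
Let $2\le k\le n$ and assume that $\pi_1(\N),\dots,\pi_{k-1}(\N)$ are finite. There exists a constant $C=C(n,k,\N)$ such that for every $p\in[k-\frac14,k)$, every $U\in W^{1,p}(\B,\N)$ which minimizes the $p$-energy for its own trace and every $t>0$,
\[
t^p\Leb(\{x\in B_{1/2}(0)\mid|\D U(x)|>t\})\le C .
\]
\end{theorem}

This applies in particular to every datum in the critical trace space $W^{1-1/k,k}$. We do not know whether Theorem~\ref{thm_main} holds for all such data, and we do not treat infinite fundamental groups when $k=2$.

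Let us describe the mechanism of the proof when $\N=\Sp^{k-1}$, with volume form $\alpha$. Let $F_j$ be the energy of $U$ in the shell at distance about $2^{-j}$ from $S(U)$. Comparison with a fixed extension only gives $\sum_jF_j\lesssim1/(k-p)$. A competitor can cancel this large quantity only if it coincides with $U$ near $S(U)$. We construct one that keeps $U$ at distances below $2^{-j}$ and that, further away, retains nothing from $U$ but the fluxes of the closed form $U^*\alpha$. Up to a term which is controlled by a Hardy inequality, this yields
\[
F_0+\dots+F_j\le CF_j+Cj
\]
with $C$ independent of $p$. The partial sums then grow either at most linearly or geometrically, and the second possibility is excluded because the energy is finite. We implement this by working with the weight $\dist(\cdot,S(U))^\delta$, which makes the energy bounded. The resulting reverse H\"older inequality is uniform as $\delta\to0$, so Gehring's argument gains more integrability than the weight has cost, and reaches the weak-type endpoint.

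In comparison, the proofs in \cite{HLW,VV} rest on lower bounds around point singularities that are exact up to a bounded error; we need no sharp constant. The division into good and bad cells follows \cite{BVS}. The use of finite homotopy groups to simplify a map on a skeleton comes from \cite{CDMW,VS}, and the rounding of cochains from \cite{CDMW}. Going slightly below the natural exponent with uniform constants is the strategy used for very weak solutions by Lewis \cite{Le}.

\section{Replacement on Whitney skeletons}

Throughout the paper,
\[
k-\tfrac14\le p<k,\qquad q=k-\tfrac12,\qquad\bar p=\frac p{k-1}.
\]
The positive constants $C$ and $c$ never depend on $p$. They depend only on $n$, $k$ and $\N$ up to \S\ref{sec_interior} included, and also on $u$ afterwards. We write $\Pi$ for the nearest-point retraction onto $\N$, and $\lambda B$ for the ball concentric with $B$ and $\lambda$ times larger.

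\subsection{Periods}
If $\pi_{k-1}(\N)$ is infinite, then $k\ge3$ and $p>2$, so every map in $W^{1,p}(\B,\N)$ lifts to the universal covering \cite{BC}, which is compact. The lifting of a minimizer $U$ is a minimizer with the same $|\D U|$ and the same set $S(U)$. By the boundary regularity recalled in \S\ref{sec_top}, its trace is one of the finitely many continuous liftings of $u$ on the connected set $\Sp^{n-1}\setminus\Gamma$, and these have conical singularities. In proving estimates we may and do assume in this case that $\N$ is simply connected.

Let $b$ be the rank of $\pi_{k-1}(\N)$, with $b=0$ if this group is finite. By Serre's version of the Hurewicz theorem and de Rham's theorem, there is a smooth closed $(k-1)$-form $\alpha$ on $\N$ with values in $\R^b$ such that the period $\gamma\mapsto\int_{\Sp^{k-1}}\gamma^*\alpha$ maps $\pi_{k-1}(\N)$ onto $\Z^b$ with finite kernel. When $b=0$, all the forms and cochains below vanish.

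\subsection{Simplification on a skeleton}
We first control maps on one simplex. Lipschitz constants and integrals on a simplex are measured after identifying it with the standard one.

\begin{lemma}\label{lem_fill}
Let $\sigma$ be a $j$-simplex, let $L\ge1$ and let $w:\sigma\to\N$ be a Lipschitz map which is $L$-Lipschitz on $\partial\sigma$.
\begin{enumerate}[label=(\roman*)]
\item If $j\le k-1$, then $w$ is homotopic relative to $\partial\sigma$ to a map with Lipschitz constant at most $C(L)(1+|\int_\sigma w^*\alpha|)^{1/(k-1)}$, where the integral is $0$ if $j<k-1$.
\item If $j=k$, then $w|_{\partial\sigma}$ has a $C(L)$-Lipschitz extension to $\sigma$. If $b>0$, one can take $C(L)=CL$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Ascoli's theorem, $w|_{\partial\sigma}$ is uniformly close to the boundary value of one of finitely many Lipschitz maps $\sigma\to\N$, depending only on $L$, which we can take to be constant on a fixed ball in $\sigma$. Inserting the projected linear homotopy in a collar, we get a $C(L)$-Lipschitz extension $\bar w$ of $w|_{\partial\sigma}$ which is constant on a fixed ball. This proves the first part of (ii).

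The map $w$ is homotopic relative to $\partial\sigma$ to $\bar w$ with some $\gamma\in\pi_j(\N)$ inserted in that ball. If $\pi_j(\N)$ is finite, (i) follows. Otherwise $j=k-1$ and $|\int\gamma^*\alpha|\le|\int_\sigma w^*\alpha|+C(L)$. Hence $\gamma$ is a sum of at most $K=C(L)(1+|\int_\sigma w^*\alpha|)$ elements of a fixed finite generating set, which we insert in disjoint balls of radius $cK^{-1/(k-1)}$.

If $b>0$, then $\N$ is simply connected and rationally a $K(\mathbb Q^b,k-1)$ through dimension $k-1$. For such a target, homotopic $L$-Lipschitz maps $\Sp^{k-1}\to\N$ are joined by a $CL$-Lipschitz homotopy \cite[Theorem B]{CDMW}. This gives the second part of (ii).
\end{proof}

On a complex, the periods matter only up to a coboundary.

\begin{lemma}\label{lem_simplify}
Let $\T$ be a locally finite simplicial complex of pure dimension $k-1$ and let $\T_0$ be a subcomplex. Let $w:\T\to\N$ be Lipschitz on each simplex and $L$-Lipschitz on each simplex of $\T_0$. Let $a$ and $c_0$ be $\R^b$-valued cochains of degrees $k-1$ and $k-2$, with $|c_0|\le L$ on $\T_0$, such that
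\[
\int_\tau w^*\alpha=a(\tau)+c_0(\partial\tau)\qquad\text{for each $(k-1)$-simplex }\tau.
\]
Then $w$ is homotopic relative to $\T_0$ to a map whose Lipschitz constant on each $\tau$ is at most $C(L)(1+|a(\tau)|)^{1/(k-1)}$.
\end{lemma}

\begin{proof}
For $j=1,\dots,k-2$ successively, apply Lemma~\ref{lem_fill}(i) to the $j$-simplices outside $\T_0$ and extend the homotopy to $\T$ relative to $\T_0$. All homotopies can be taken Lipschitz on each simplex. The resulting map is $C(L)$-Lipschitz on the $(k-2)$-simplices. By Stokes' theorem, the total homotopy $H$ adds $c_1(\partial\tau)$ to the period on $\tau$, where $c_1(\sigma)=\pm\int_{\sigma\times[0,1]}H^*\alpha$ vanishes on $\T_0$.

At the last stage, before extending the homotopy, we may insert any element of $\pi_{k-1}(\N)$ in the interior of $\sigma\times[0,1]$, for each $(k-2)$-simplex $\sigma$ outside $\T_0$. This changes $c_1(\sigma)$ by any prescribed element of $\Z^b$, so we can arrange that $|c_0+c_1|\le\sqrt b$ outside $\T_0$. The new periods then differ from $a$ by at most $C(L)$. We conclude by Lemma~\ref{lem_fill}(i) on the $(k-1)$-simplices outside $\T_0$.
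\end{proof}

\subsection{The replacement}
Given a bounded open set $O\subset\R^n$, we write
\[
\rho(x)=\dist(x,\R^n\setminus O),\qquad B_x=B_{\rho(x)/4}(x).
\]
By Fubini's theorem, for measurable $\phi\ge0$ and $E\subset O$,
\begin{equation}\label{fubini}
\int_E\fint_{B_x}\phi\,\dd x\le C\int_{\bigcup_{x\in E}B_x}\phi .
\end{equation}
The next proposition produces all our competitors outside the proof of Lemma~\ref{lem_mono}. It creates no singularity of codimension $k$, which is why no factor $1/(k-p)$ appears in \eqref{replace}.

\begin{proposition}\label{prop_replace}
Let $U\in W^{1,p}(O,\N)$ be continuous outside a relatively closed set $Z$ with $\Ha^{n-k}(Z)=0$. Let $\beta$ be an $\R^b$-valued $(k-2)$-form with compact support in $O$, with $\beta$ and $\dd\beta$ integrable. Let $E\subset O$ be a measurable set such that $\beta=0$ on $B_x$ for every $x\in E$. There exists $W\in W^{1,p}(O,\N)$ such that $W-U\in W^{1,p}_0(O,\R^\nu)$ and
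\begin{equation}\label{replace}
\int_O|\D W|^p\le C\int_E\Big(\fint_{B_x}|\D U|^q\Big)^{p/q}\dd x+C\int_{O\setminus E}\Big(\rho(x)^{-p}+\fint_{B_x}|U^*\alpha-\dd\beta|^{\bar p}\Big)\dd x .
\end{equation}
When $b=0$, it suffices to assume that $\Ha^{n-k+1}(Z)=0$ and $\Ha^{n-k}(Z\setminus Y)=0$ for some relatively closed set $Y$, provided that one adds to the right-hand side
\begin{equation}\label{extra}
\frac C{k-p}\int_{\{x\mid B_x\cap Y\ne\emptyset\}}\rho^{-p}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Good simplices.} Subdividing Whitney cubes, we get a locally finite triangulation $\T$ of $O$, with finitely many shapes up to similarity, such that the edges at a vertex $v$ have length between $c\ell_v$ and $\ell_v=\rho(v)/1000$. Set $D_v=B_{4\ell_v}(v)$ and
\[
\bar U_v=\fint_{D_v}U,\qquad g_v=\ell_v\Big(\fint_{D_v}|\D U|^q\Big)^{1/q},\qquad a_v=\ell_v^{k-1}\fint_{D_v}|U^*\alpha-\dd\beta| .
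\]
For a simplex $\sigma$, let $\ell_\sigma$, $g_\sigma$ and $a_\sigma$ be the maxima of $\ell_v$, $g_v$ and $a_v$ over its vertices. A vertex is \emph{good} if $\beta=0$ on $D_v$ and $g_v\le\varepsilon_0$, where $\varepsilon_0$ is a small constant. Let $\T_0$ consist of the simplices whose vertices are all good.

Let $V$ be the piecewise affine map with $V(v)=\bar U_v$. By Poincar\'e's inequality, on a simplex $\sigma$ with vertex $v$,
\begin{equation}\label{V}
|V-\bar U_v|+\dist(V,\N)+\ell_\sigma|\D V|\le Cg_\sigma .
\end{equation}

\emph{Sampling.} Since $U$ is continuous on $O\setminus Z$, smoothing and projecting give a smooth map $\hat U:O\setminus Z\to\N$ which is, on each $D_v$, as close to $U$ in $W^{1,p}$ and uniformly as we wish. Let $\hat\beta$ be a fine mollification of $\beta$, which vanishes on $B_{3\ell_v}(v)$ for each good $v$.

Take independent points $y_v$, uniformly distributed in $B_{\ell_v}(v)$, and let $\Phi$ be the piecewise affine map with $\Phi(v)=y_v$. Then $|\D\Phi|\le C$, and the simplices containing $v$ are mapped into $B_{3\ell_v}(v)$. Each point of a simplex $\sigma\ni v$ has a barycentric coordinate at least $1/(n+1)$, so its image has a density at most $C\ell_v^{-n}$. Hence the expectation of $\fint_\sigma\phi\circ\Phi$ is at most $C\fint_{D_v}\phi$ for $\phi\ge0$. Moreover, the image of a $k$-simplex almost surely misses $Z$, because the translations for which a given $k$-simplex meets $Z$ form a null set.

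We consider a bounded number of nonnegative random variables for each simplex of dimension at most $k$. Each $y_v$ enters boundedly many of them, and each of them depends on at most $k+1$ points. By Markov's inequality, we can fix the points one at a time so that no conditional expectation is multiplied by more than a constant. In the end each variable is at most $C$ times its expectation. We thus obtain $\Phi$ such that $w=\hat U\circ\Phi$ is Lipschitz on each $k$-simplex and
\begin{gather}
|w(v)-\bar U_v|+\Big(\int_\sigma|\D w|^q\Big)^{1/q}\le C\varepsilon_0\quad\text{if }v\in\sigma\in\T_0\text{ and }\dim\sigma\le k-1,\label{sample1}\\
|a(\tau)|\le C(1+a_\tau)\quad\text{if }\dim\tau=k-1,\qquad\text{where }a(\tau)=\int_\tau\Phi^*(\hat U^*\alpha-\dd\hat\beta).\label{sample2}
\end{gather}

\emph{Construction.} Since $q>k-1$, Morrey's inequality, \eqref{V} and \eqref{sample1} show that $|w-V|\le C\varepsilon_0$ on the $(k-1)$-skeleton of $\T_0$. For $\varepsilon_0$ small, $\Pi\circ V$ is defined on $\T_0$, and $\Pi((1-s)w+sV)$ is a homotopy on that skeleton. We extend it to the $(k-1)$-skeleton of $\T$. By \eqref{sample1}, the integral of $\alpha$ over the track of a $(k-2)$-simplex of $\T_0$ is bounded. The cochain $\sigma\mapsto\int_\sigma\Phi^*\hat\beta$ vanishes on $\T_0$. By Stokes' theorem, the new map therefore satisfies the assumptions of Lemma~\ref{lem_simplify}, with the cochain $a$ of \eqref{sample2} and a constant $L$.

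This gives a map $W$ on the $(k-1)$-skeleton which is homotopic to $w$, equals $\Pi\circ V$ on $\T_0$, and is $C(1+a_\tau)^{1/(k-1)}$-Lipschitz on each $\tau$. On the remaining simplices of $\T_0$ we set $W=\Pi\circ V$. On the boundary of any other $k$-simplex, $W$ is null-homotopic because $w$ is, and we extend it by Lemma~\ref{lem_fill}(ii). On the other simplices of dimension $j\ge k+1$ we extend $W$ homogeneously, which multiplies the energy by at most $C/(j-p)\le C$.

\emph{Estimates.} On every $n$-simplex $\sigma$ we get, in the Euclidean metric,
\begin{equation}\label{cell1}
\int_\sigma|\D W|^p\,\dd x\le C\ell_\sigma^{n-p}(1+a_\sigma)^{\bar p}.
\end{equation}
Suppose that $\beta=0$ on $D_v$ for every vertex $v$ of $\sigma$. Then
\begin{equation}\label{cell2}
\int_\sigma|\D W|^p\,\dd x\le C\ell_\sigma^{n-p}g_\sigma^p,\qquad\int_\sigma\frac{|W-U|^p}{\ell_\sigma^p}\,\dd x\le C\sum_{v\in\sigma}\int_{D_v}|\D U|^p .
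\end{equation}
Indeed, if $\sigma\in\T_0$, this follows from \eqref{V} and Poincar\'e's inequality. Otherwise $g_\sigma>\varepsilon_0$ and $a_\sigma\le Cg_\sigma^{k-1}$, and it follows from \eqref{cell1} and the boundedness of $\N$.

For $x,v\in\sigma$, the ball $D_v$ is contained in $B_x$ and has comparable radius. Thus \eqref{cell1} and \eqref{cell2} give \eqref{replace}. Since \eqref{cell2} applies to all but finitely many simplices, $\D W$ and $(W-U)/\rho$ are in $L^p(O)$, so that $W-U\in W^{1,p}_0$.

In the last assertion we can assume that \eqref{extra} is finite. The images of the $(k-1)$-simplices almost surely miss $Z$, and so do those of the $k$-simplices having a vertex $v$ with $D_v\cap Y=\emptyset$. On the other $k$-simplices outside $\T_0$ we extend $W$ homogeneously. This costs $C\ell_\sigma^{n-p}/(k-p)$ on each adjacent $n$-simplex, hence \eqref{extra} in total.
\end{proof}

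\section{Estimates on the singular set}

\subsection{The top stratum}\label{sec_top}
Let $U$ minimize the $p$-energy in $\B$ and set
\[
\theta(x,r)=(k-p)r^{p-n}\int_{B_r(x)\cap\B}|\D U|^p .
\]
We use the following known facts \cite{HL,Lu,Wh}, in which $p$ is fixed.
\begin{enumerate}[label=(R\arabic*)]
\item The function $\theta(x,\cdot)$ is nondecreasing on $(0,1-|x|]$.
\item The map $U$ is continuous outside a relatively closed set $Z\subset\B$ of Hausdorff dimension at most $n-k$. It is continuous up to the boundary near any point around which its trace is smooth.
\item The blow-ups at a point of $Z$ subconverge strongly to nonconstant homogeneous minimizers. The points of $Z$ at which no tangent map is invariant along an $(n-k)$-plane form a set of dimension at most $n-k-1$, which is empty if $n=k$.
\end{enumerate}
In particular $\Ha^{n-k}(Z\setminus S(U))=0$. The top stratum carries a definite share of the normalized energy.

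\begin{lemma}\label{lem_density}
If $x\in S(U)$ and $0<r\le1-|x|$, then $\theta(x,r)\ge c$.
\end{lemma}

\begin{proof}
Let $\gamma(x''/|x''|)$ be a nonconstant tangent map at $x$. Then $\gamma$ is weakly $p$-harmonic on $\Sp^{k-1}$. Testing its equation with $\gamma$ minus one of its values gives $\int|\D\gamma|^p\le C\operatorname{osc}\gamma\int|\D\gamma|^p$. Hence $\operatorname{osc}\gamma\ge c$, and $\int|\D\gamma|^p\ge c$ by Morrey's inequality. By (R1),
\[
\theta(x,r)\ge c(k-p)\int_0^{1/2}s^{k-1-p}\,\dd s\int_{\Sp^{k-1}}|\D\gamma|^p\ge c .
\]
The inequality passes to the closure by continuity.
\end{proof}

\subsection{Interior estimates}\label{sec_interior}
Away from $S(U)$, the replacement with $\beta=0$ gives uniform higher integrability.

\begin{proposition}\label{prop_interior}
There exists $\varepsilon>0$, independent of $p$, such that for every ball $B$ of radius $R$ with $8B\Subset\B\setminus S(U)$,
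\begin{equation}\label{higher}
\Big(\fint_B|\D U|^{p+\varepsilon}\Big)^{1/(p+\varepsilon)}\le C\Big(\fint_{8B}|\D U|^q\Big)^{1/q}.
\end{equation}
If $b=0$, the left-hand side is also at most $C/R$, and $\theta(x,r)\le C$ whenever $B_{4r}(x)\Subset\B$.
\end{proposition}

\begin{proof}
Let $B=B_R(x_0)$ with $2B\Subset\B\setminus S(U)$, and let $0<h\le\frac18$. Apply Proposition~\ref{prop_replace} in $O=B_{R'}(x_0)$, $\frac32R\le R'\le2R$, with $\beta=0$ and $E=O$. By Jensen's inequality and \eqref{fubini}, the set $\{\rho<hR\}$ contributes at most $C\int_{\{\rho<2hR\}}|\D U|^p$ to \eqref{replace}. Using the minimality of $U$ and averaging over $R'$, we get
\begin{equation}\label{hybrid}
\int_B|\D U|^p\le Ch\int_{2B}|\D U|^p+C(h)\Lambda,\qquad\Lambda=R^n\Big(\fint_{2B}|\D U|^q\Big)^{p/q}.
\end{equation}
If $b=0$, the choice $E=\{\rho<hR\}$ gives \eqref{hybrid} with $\Lambda=R^{n-p}$. If $b=0$ and only $2B\Subset\B$, we use \eqref{extra} with $Y=S(U)$. When $B_x$ meets $S(U)$, Lemma~\ref{lem_density} gives $\rho(x)^{-p}\le C(k-p)\fint_{2B_x}|\D U|^p$. Applying this for $x\in E$, we obtain \eqref{hybrid} with $\Lambda=R^{n-p}/(k-p)$.

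In each of the three cases, the first term is absorbed for small $h$, at the price of replacing $2B$ by $4B$. To see this, fix a ball $B_0$, multiply \eqref{hybrid} by $R^{np/q-n}$ in the first case and by $1$ in the others, take the supremum over the balls with $4B\subset B_0$, and cover $2B$ by boundedly many balls of radius $R/2$. The third case gives the bound on $\theta$. The first gives a reverse H\"older inequality, and Gehring's lemma \cite[Chapter V]{Gi} bounds the left-hand side of \eqref{higher} by $C(\fint_{2B}|\D U|^p)^{1/p}$. The first two cases then yield the remaining claims.
\end{proof}

\subsection{Energy and volume estimates}
From now on, $U$ is a $p$-minimizing extension of a datum $u$ as in Theorem~\ref{thm_main}. Let
\[
G(x)=u(x/|x|),\qquad\Sigma=\{0\}\cup\{tz\mid t>0,\ z\in\Gamma\},\qquad S=S(U)\cup\Sigma,\qquad d_S=\dist(\cdot,S).
\]
The set $S$ is closed by (R2). We have $|\D G|\le C/\dist(\cdot,\Sigma)$, and the $s$-neighbourhood of $\Sigma$ has measure at most $Cs^kr^{n-k}$ in any ball of radius $r\ge s$. Hence
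\begin{equation}\label{energyG}
(k-p)\int_{B_r(x)}|\D G|^p\le Cr^{n-p},\qquad(k-p)\int_\B|\D U|^p\le C,
\end{equation}
the second estimate following from minimality. We extend $U$ by $G$ outside $\B$; the definition of $\theta$ is unchanged.

\begin{lemma}\label{lem_mono}
Let $x_0\in\Sp^{n-1}$. Set $\ell=1$ if $x_0\in\Gamma$ and $\ell=\min\{1,\dist(x_0,\Gamma)\}$ otherwise. If $0<r\le R\le\ell$, then $\theta(x_0,r)\le C\theta(x_0,R)+CR/\ell$.
\end{lemma}

\begin{proof}
We use coordinates $x=(y,x_n)$ centred at $x_0$ in which $\B$ is $\{x_n>0\}$ and the metric is Euclidean up to a factor $1+O(|x|)$. If $x_0\in\Gamma$, we take $y=(y',y'')$ to be Fermi coordinates along $\Gamma=\{y''=0\}$. Write $u=u_0+e$, where $u_0(y)=\lim_{s\to0}u(sy)$ is homogeneous of degree $0$. For $|y|\le c\ell$ we have $|e|\le C|y|/\ell$. Moreover, $|\D e|\le C|y|/|y''|$ if $x_0\in\Gamma$, and $|\D e|\le C/\ell$ otherwise.

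Let $\mathcal E(r)$ be the Euclidean energy of $U$ in the coordinate half-ball of radius $r\le c\ell$, and let $\eta=r/\ell$. For almost every $r$, the map
\[
W(x)=\Pi\big(U(rx/|x|)+\xi(x)\big),\qquad\xi(x)=e(y)-e(ry/|x|),
\]
has the same trace as $U$ on the boundary of the half-ball. We have $|\xi|\le C\eta$, and $|\D\xi|\le C\eta/|y''|$ or $|\D\xi|\le C\eta/|x|$ according to the case. Thus $\int|\D\xi|^p\le C\eta^pr^{n-p}/(k-p)$. Since $|\D\Pi|\le1+C\dist(\cdot,\N)$ and $|A+A'|^p\le(1+C\eta)|A|^p+C\eta^{1-p}|A'|^p$, minimality gives
\[
\mathcal E(r)\le(1+C\eta)\frac{r}{n-p}\mathcal E'(r)+C\eta\frac{r^{n-p}}{k-p}.
\]
Hence $\Theta(r)=(k-p)r^{p-n}\mathcal E(r)$ satisfies $\Theta'\ge-C(\Theta+1)/\ell$, and so $\Theta(r)+1\le \exp(CR/\ell)(\Theta(R)+1)$ for $r\le R\le c\ell$. This proves the lemma, because $\theta$ and $\Theta$ control each other up to a change of the radius by a bounded factor.
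\end{proof}

\begin{proposition}\label{prop_volume}
For every $x\in\R^n$ and $0<s\le r$,
\begin{gather}
(k-p)\int_{B_r(x)}|\D U|^p\le Cr^{n-p},\label{morrey}\\
\Leb(B_r(x)\cap\{d_S<s\})\le Cs^pr^{n-p}.\label{volume}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{energyG}, it suffices for \eqref{morrey} to bound $\theta(x,r)$ when $x\in\bar\B$ and $r\le1$. For $x\in\Gamma$ this follows from Lemma~\ref{lem_mono}. For other boundary points, Lemma~\ref{lem_mono} reduces it to the case $r\ge\ell$, where the ball is contained in a comparable ball which is centred on $\Gamma$ or has radius at least $1$. For interior points, (R1) reduces it to the case $r\ge1-|x|$, and thus to boundary points.

Let $K$ be a large constant. The $Ks$-neighbourhood of $\Sigma$ obeys the bound \eqref{volume}. Any other point of $\{d_S<s\}$ is within $s$ of some $y\in S(U)$ with $\dist(y,\Sigma)\ge(K-1)s$. We claim that $\theta(y,s)\ge c$. If $t=1-|y|\ge s/10$, this follows from Lemma~\ref{lem_density}. Otherwise that lemma gives $\theta(y/|y|,2t)\ge c$. At the point $y/|y|$ we have $s/\ell\le C/K$, so Lemma~\ref{lem_mono} yields $\theta(y/|y|,s/2)\ge c$ if $K$ is large enough. This proves the claim. By \eqref{morrey}, at most $C(r/s)^{n-p}$ disjoint balls $B_s(y)$ of this kind fit in $B_{3r}(x)$, and \eqref{volume} follows from Vitali's covering lemma.
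\end{proof}

\subsection{Flux estimate}
We next split $\omega=U^*\alpha$ into a part which is controlled by $d_S$ and an exact part. We write $I\phi(x)=\int\phi(z)|x-z|^{1-n}\,\dd z$ and
\[
f=|\D U|+d_S^{-1},
\]
so that $f\le C/d_S$ outside $\B$.

\begin{proposition}\label{prop_flux}
There is a form $\omega_0$ with $|\omega_0|\le Cd_S^{1-k}$ which has the following property. Let $B$ be either $\B$, or a ball of radius $R\le1/50$ that meets $\bar\B$. Then $\omega=\omega_0+\dd\beta_0$ in $2B$, for a form $\beta_0$ which vanishes outside $\bar\B$ and satisfies
\begin{equation}\label{potential}
|\beta_0|\le CI(f^{k-1}\mathbf 1_{15B\cap\B}).
\end{equation}
\end{proposition}

\begin{proof}
The form $\xi=\omega-G^*\alpha$ is supported in $\bar\B$ and is closed outside $S\cup Z$, where $U$ and $G$ are continuous. In $\R^n\setminus S$, the current $\dd\xi$ is thus locally a flat chain of dimension $n-k$ supported in an $\Ha^{n-k}$-null set, and it vanishes \cite[4.1.20]{Fe}. So $\dd\xi$ is supported in $S$.

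We claim that if $\varphi$ is a smooth $(n-k)$-form supported in a ball $B_r$, with $|\varphi|+r|\D\varphi|\le1$, then
\begin{equation}\label{flux}
|\langle\dd\xi,\varphi\rangle|\le Cr^{n-k}.
\end{equation}
Let $g=|\D U|+|\D G|$ and $J=\lceil1/(k-p)\rceil$. By \eqref{energyG} and \eqref{morrey}, $\int_{B_r}g^p\le CJr^{n-p}$. Hence there is $j\in[J,2J]$ such that, with $s=2^{-j}r$, the integral of $g^p$ over $B_r\cap\{s<d_S<2s\}$ is at most $Cr^{n-p}$. We may multiply $\varphi$ by a cut-off equal to $1$ on $\{d_S<s\}$ and to $0$ on $\{d_S>2s\}$. H\"older's inequality and \eqref{volume} then give
\begin{align*}
|\langle\dd\xi,\varphi\rangle|&\le\frac Cr\int_{B_r\cap\{d_S<2s\}}g^{k-1}+\frac Cs\int_{B_r\cap\{s<d_S<2s\}}g^{k-1}\\
&\le Cr^{n-k}\big(J2^{-j(p-k+1)}+2^{j(k-p)}\big).
\end{align*}
The last factor is bounded since $p-k+1\ge\frac34$ and $J\le j\le2J$, which proves \eqref{flux}.

Let $T$ be the Bogovski\u\i{} operator on forms \cite{CM}. It preserves supports in $\bar\B$ and satisfies $\xi=\dd T\xi+T\dd\xi$. It is a pseudodifferential operator of order $-1$, whose kernel satisfies $|K(x,y)|+|x-y||\D_yK(x,y)|\le C|x-y|^{1-n}$ on bounded sets. In particular $T\dd\xi\in L^{\bar p}$. For $x\in\B\setminus S$, decompose $K(x,\cdot)$ over the dyadic annuli around $x$. Only those of radius $2^i\ge cd_S(x)$ meet $S$, so by \eqref{flux}
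\[
|T\dd\xi(x)|\le C\sum_{2^i\ge cd_S(x)}2^{i(1-n)}2^{i(n-k)}\le Cd_S(x)^{1-k}.
\]
We set $\omega_0=G^*\alpha+T\dd\xi$. For $B=\B$ we take $\beta_0=T\xi$.

For a small ball $B$, we apply to the closed form $\omega-\omega_0$ the Poincar\'e homotopy formula, averaged over the centres in a ball $B'\subset15B$ of radius $R$. The resulting primitive is bounded by $CI(|\omega-\omega_0|\mathbf 1_{15B})$ \cite{IL}. This gives \eqref{potential}, because $\omega-\omega_0$ vanishes outside $\B$ and is bounded by $Cf^{k-1}$. If $2B\subset\B$, we take $B'=B$. Otherwise we pick $x_1\in2B\cap\Sp^{n-1}$ and take $B'=B_R((1+10R)x_1)$. For $x\in2B\setminus\B$ and $y\in B'$, we have $(y-x)\cdot x\ge5R-60R^2>0$. The segment $[x,y]$ thus stays outside $\B$, and $\beta_0(x)=0$.
\end{proof}

\subsection{Weighted inequalities}
Let $\kappa=(k-\frac38)/q$, so that $1<\kappa<\bar p$ with uniform gaps. For $0<\delta\le\kappa-1$, we define the measure
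\[
m=d_S^{\delta}\,\Leb .
\]
Let $M$ and $M_m$ be the uncentred maximal operators for $\Leb$ and $m$.

\begin{lemma}\label{lem_weight}
With constants independent of $\delta$, the measure $m$ is doubling, $m(B_r(x))\ge cr^{n+\delta}$, and for every $\phi\ge0$ and every ball $B$,
\begin{equation}\label{Ap}
\fint_B\phi\le C\Big(\fint_B\phi^\kappa\,\dd m\Big)^{1/\kappa},\qquad\int(M\phi)^{\bar p}\,\dd m\le C\int\phi^{\bar p}\,\dd m .
\end{equation}
If $k\ge3$, then moreover
\begin{equation}\label{hardy}
\int\Big(\frac{I\phi}{d_S}\Big)^{\bar p}\dd m\le C\int\phi^{\bar p}\,\dd m .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{volume}, $\fint_Bd_S^{-1}\le C/r$ on every ball of radius $r$. It follows that $\sup_Bd_S\ge cr$. Distinguishing whether or not $2B$ meets $S$, it also follows that $\fint_Bd_S^{-1}\le C/\sup_Bd_S$. By Jensen's inequality, $\fint_Bd_S^{\pm t}$ is then comparable to $(\sup_Bd_S)^{\pm t}$ for $0<t\le1$. This gives the first two claims and, by H\"older's inequality, the first part of \eqref{Ap}. Thus $M\phi\le C(M_m\phi^\kappa)^{1/\kappa}$, and the second part follows from the maximal theorem for $m$.

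Let $A_j(x)=\fint_{B_{2^j}(x)}\phi$ and $P_j=\{2^{j-1}<d_S\le2^j\}$. On $P_j$,
\[
\frac{I\phi}{d_S}\le CM\phi+C\sum_{i\ge0}2^iA_{j+i}.
\]
Fix $i\ge0$ and set $r=2^{j+i}$. Cover $P_j$ by balls $B$ of radius $r$, centred on it, with bounded overlap. By \eqref{volume}, $\Leb(P_j\cap B)\le C2^{-ip}r^n$, and the set $B'=B\cap\{d_S\ge cr\}$ fills half of $B$ if $c$ is small. On $B'$ we have $cr\le d_S\le2r$ and $\sup_BA_{j+i}\le CM\phi$. Therefore
\[
\int_{P_j\cap B}A_{j+i}^{\bar p}\,\dd m\le C2^{-ip}\int_{B'}(M\phi)^{\bar p}\,\dd m .
\]
As $B$ and $j$ vary, the sets $B'$ have bounded overlap. We sum over them and use Minkowski's inequality in $i$. Since $\sum_i2^i2^{-ip/\bar p}=\sum_i2^{i(2-k)}$ converges, \eqref{hardy} follows from \eqref{Ap}.
\end{proof}

\section{Proofs of the singular extension theorems}

\subsection{Comparison up to the boundary}
We first adapt the replacement so that it respects the boundary datum.

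\begin{lemma}\label{lem_compare}
Let $O\subset2\B$ be open with $\bar O\cap S=\emptyset$. Let $\beta$ and $E$ be as in Proposition~\ref{prop_replace}, with $\beta$ supported in $\bar\B$. Then
\[
\int_Of^p\le C\int_Od_S^{-p}+C\int_E\Big(\fint_{B_x}f^q\Big)^{p/q}\dd x+C\int_{O\setminus E}\Big(\rho(x)^{-p}+\fint_{B_x}|\omega-\dd\beta|^{\bar p}\Big)\dd x .
\]
\end{lemma}

\begin{proof}
Let $O'=\{x\in O\mid|x|<1+\rho(x)/20\}$, and let $\rho'\le\rho$ and $B'_x\subset B_x$ be associated with $O'$. We have $\rho'\ge\rho/40$ on $O\cap\bar\B$, so $\rho'(x)\ge c\rho(x)$ whenever $B'_x$ meets $\bar\B$. When it does not, $\beta=0$ and $|\D U|\le C/d_S(x)$ on $B'_x$, because $\rho\le d_S$.

Apply Proposition~\ref{prop_replace} in $O'$, with the set of those $x\in O'$ for which $x\in E$ or $B'_x\cap\bar\B=\emptyset$. Extend the resulting map $W$ by $U$ outside $O'$. Then $\int_O|\D W|^p$ is bounded by the right-hand side in the statement.

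The map $\Psi(x)=(1+\rho(x)/10)x$ is the identity outside $O$, and $\Psi-\mathrm{id}$ is $\frac25$-Lipschitz. Thus $\Psi$ is a bi-Lipschitz homeomorphism which preserves $O$. If $x\in O$ and $|x|\ge1$, then $\rho(\Psi(x))\le\frac65\rho(x)$ and $|\Psi(x)|\ge1+\rho(x)/10$, so that $\Psi(x)\notin O'$. Since $G$ is homogeneous, $W\circ\Psi=G$ outside $\B$. By minimality, $\int_{O\cap\B}|\D U|^p\le C\int_O|\D W|^p$, and the lemma follows.
\end{proof}

\subsection{The weighted reverse H\"older inequality}
We now combine the previous estimates. Let $F=f^p\mathbf 1_{2\B}$, $H=d_S^{-p}\mathbf 1_{2\B}$ and $a=(k-\frac38)/p<1$. By \eqref{volume}, for $\lambda>0$,
\begin{equation}\label{data}
\int H\,\dd m\le\frac C\delta,\qquad\int_{\{H>\lambda\}}H\,\dd m\le\frac C\delta\lambda^{-\delta/p}.
\end{equation}
In particular $F\in L^1(m)$.

\begin{proposition}\label{prop_reverse}
There are $\delta_0>0$ and $C$ such that for $0<\delta\le\delta_0$ one has $\int F\,\dd m\le C/\delta$ and, almost everywhere,
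\begin{equation}\label{reverse}
M_mF\le C(M_mF^a)^{1/a}+CM_mH+C/\delta .
\end{equation}
\end{proposition}

\begin{proof}
\emph{A Caccioppoli inequality.} Let $B=B_R(x_0)$ and $\beta_0$ be as in Proposition~\ref{prop_flux}; then $2B\subset2\B$. Let $0<h\le\frac18$, $t>0$ and $\frac32R\le R'\le2R$. Set $\varsigma(x)=R'-|x-x_0|$ and
\[
O=\{d_S>t\}\cap\{\varsigma>0\},\qquad\text{so that }\rho=\min\{d_S-t,\varsigma\}\text{ on }O.
\]
Define
\[
E=O\cap(\{d_S<2t\}\cup\{\varsigma<hR\}),\qquad L=O\cap(\{d_S<4t\}\cup\{\varsigma<4hR\}).
\]
Let $\chi=\chi_0(d_S/t)\chi_0(\varsigma/(hR))$, where $\chi_0$ increases linearly from $0$ to $1$ on $[3,4]$ and is constant on either side. For $x\in E$, the ball $B_x$ is contained in $L$ and $\chi=0$ on it. On $O\setminus E$ we have $\rho\ge\min\{d_S/2,hR\}$. We apply Lemma~\ref{lem_compare} with $\beta=\chi\beta_0$, for which
\[
\omega-\dd\beta=(1-\chi)\omega+\chi\omega_0-\dd\chi\wedge\beta_0 .
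\]
Since $\chi=1$ on $O\setminus L$, Jensen's inequality and \eqref{fubini} give
\[
\int_Of^p\le C\int_Lf^p+C\int_O\big(d_S^{-p}+(hR)^{-p}\big)+C\int_{O\cap\{d_S<4t\}}\Big(\frac{|\beta_0|}{d_S}\Big)^{\bar p}+C\int_{O\setminus B}\Big(\frac{|\beta_0|}{hR}\Big)^{\bar p}.
\]
We average over $R'$, multiply by $\delta t^{\delta-1}$ and integrate over $t$. A given point satisfies $0<\varsigma<4hR$ for a proportion at most $8h$ of the radii $R'$. Moreover,
\[
\int_0^{d_S}\delta t^{\delta-1}\,\dd t=d_S^\delta,\qquad\int_{d_S/4}^{d_S}\delta t^{\delta-1}\,\dd t\le2\delta d_S^\delta .
\]
The term containing $|\beta_0|/d_S$ therefore comes with a factor $\delta$. It vanishes if $b=0$; if $b>0$, then $k\ge3$ and we bound it by \eqref{potential} and \eqref{hardy}. We obtain
\begin{equation}\label{cacc}
\int_BF\,\dd m\le C(\delta+h)\int_{15B}F\,\dd m+C\int_{2B}\big(H+(hR)^{-p}\big)\dd m+C\int_{2B\setminus B}\Big(\frac{|\beta_0|}{hR}\Big)^{\bar p}\dd m .
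\end{equation}

\emph{The global bound.} For $B=\B$ the last term vanishes, and $F\le CH$ outside $\B$. For small $h$ and $\delta$, we absorb the first term and get $\int F\,\dd m\le C/\delta$ from \eqref{data}.

\emph{The local bound.} We claim that for every ball $B=B_R(x_0)$,
\begin{equation}\label{local}
\fint_BF\,\dd m\le\frac12\fint_{15B}F\,\dd m+C\Big(\fint_{15B}F^a\,\dd m\Big)^{1/a}+C\fint_{15B}H\,\dd m+\frac C\delta .
\end{equation}
If $R>1/50$, this follows from the global bound. If $B$ does not meet $\bar\B$, it follows from $F\le CH$. In the remaining cases $15B\subset2\B$, and by \eqref{Ap}
\begin{equation}\label{qavg}
\Big(\fint_{15B}f^q\Big)^{p/q}\le C\Big(\fint_{15B}F^a\,\dd m\Big)^{1/a}.
\end{equation}

If $d_S(x_0)\ge4R$, the weight is comparable to a constant on $2B$. We use Lemma~\ref{lem_compare} with $\beta=0$ and $E=O=B_{R'}(x_0)$, and argue as for \eqref{hybrid}. This gives
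\[
\fint_Bf^p\le Ch\fint_{2B}f^p+C(h)\Big(\fint_{2B}f^q\Big)^{p/q}+C\fint_{2B}d_S^{-p},
\]
and \eqref{local} follows from \eqref{qavg} for small $h$.

If $d_S(x_0)<4R$, we use \eqref{cacc}, in which $R^{-p}\le CH$ on $2B$. Let $\phi=f^{k-1}\mathbf 1_{15B}$. Splitting the integral $I\phi$ at the distance $h^2R$, we have
\[
\frac{|\beta_0|}{hR}\le ChM\phi+C(h)\fint_{15B}f^{k-1}\qquad\text{on }2B .
\]
By \eqref{Ap} and \eqref{qavg}, the last term of \eqref{cacc} is thus at most
\[
Ch\int_{15B}F\,\dd m+C(h)\,m(2B)\Big(\fint_{15B}F^a\,\dd m\Big)^{1/a}.
\]
Since $m$ is uniformly doubling, we can fix $h$ and $\delta_0$ so small that \eqref{local} holds.

Finally, we take the supremum in \eqref{local} over the balls containing a given point. As $M_mF$ is finite almost everywhere, we can absorb the first term, and \eqref{reverse} follows.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
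Let $\Phi(\lambda)=\int_{\{F>\lambda\}}F\,\dd m$. The Calder\'on--Zygmund decomposition for the doubling measure $m$ gives $\Phi(\lambda)\le C\lambda\,m(\{M_mF>c\lambda\})$. We combine this with \eqref{reverse}, with the weak-type bound
\[
m(\{M_m\phi>\lambda\})\le\frac C\lambda\int_{\{\phi>\lambda/2\}}\phi\,\dd m
\]
and with \eqref{data}. For $\lambda\ge C/\delta$, we obtain
\[
\Phi(\lambda)\le C\lambda^{1-a}\int_{\{F>c\lambda\}}F^a\,\dd m+\frac C\delta\lambda^{-\delta/p},
\]
with $c<1$. Splitting the integral at the level $A\lambda$, with $A>1$, gives
\[
\Phi(A\lambda)\le\Phi(\lambda)\le C_1\big(\Phi(c\lambda)-\Phi(A\lambda)\big)+C_2A^{a-1}\Phi(A\lambda)+\frac C\delta\lambda^{-\delta/p}.
\]
Since $1-a$ is bounded away from $0$, we can fix $A$ such that $C_2A^{a-1}\le\frac12$. With $K=A/c$ and $\vartheta=C_1/(C_1+\frac12)<1$, we arrive at
\[
\Phi(K\lambda)\le\vartheta\,\Phi(\lambda)+\frac C\delta\lambda^{-\delta/p}\qquad\text{for }\lambda\ge C/\delta .
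\]
Neither $K$ nor $\vartheta$ depends on $\delta$ or $p$. We now fix $\delta\le\delta_0$ such that $\vartheta K^\delta<1$. Iterating from the global bound of Proposition~\ref{prop_reverse}, we get $\Phi(\lambda)\le C\lambda^{-\delta/p}$ for all $\lambda\ge1$.

Let $t\ge1$. On the set where $d_S\ge1/t$ we have $\Leb\le t^\delta m$. Hence, by \eqref{volume},
\[
\Leb(\B\cap\{|\D U|>t\})\le\Leb(\B\cap\{d_S<1/t\})+t^{\delta-p}\Phi(t^p)\le Ct^{-p}.
\]
For $t<1$ the estimate is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_limit}]
By Theorem~\ref{thm_main}, the maps $U_j$ with $j$ large are bounded in $W^{1,r}(\B)$ for each $r<k$. Along a subsequence, they converge weakly in these spaces and almost everywhere to a map $U_*$ with trace $u$. We can also assume that the compact sets $S(U_j)\cup\Sp^{n-1}$ converge to $S_*\cup\Sp^{n-1}$ for a relatively closed set $S_*\subset\B$. The estimate in (iii) follows from \eqref{volume} and Fatou's lemma.

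By \eqref{higher} and the bound in $W^{1,q}$, the sequence is eventually bounded in $W^{1,k+\varepsilon/2}$ near each compact subset of $\B\setminus S_*$. In particular, $|\D U_j|^k-|\D U_j|^{p_j}\to0$ in $L^1_{\mathrm{loc}}(\B\setminus S_*)$.

Let $B\Subset\B\setminus S_*$ be a ball, and let $W\in W^{1,k}(B,\N)$ have the same trace as $U_*$. Extend $W$ by $U_*$. We apply Luckhaus's interpolation lemma \cite[Lemma 1]{Lu} with the fixed exponent $k$. Along a subsequence, it provides a slightly larger ball $B'$ and maps $W_j\in W^{1,k}(B',\N)$ which equal $U_j$ on $\partial B'$ and satisfy $\limsup_j\int_{B'}|\D W_j|^k\le\int_{B'}|\D W|^k$. By the minimality of $U_j$ and Young's inequality,
\[
\int_{B'}|\D U_*|^k\le\limsup_{j\to\infty}\int_{B'}|\D U_j|^k=\limsup_{j\to\infty}\int_{B'}|\D U_j|^{p_j}\le\int_{B'}|\D W|^k .
\]
This proves (ii). The choice $W=U_*$, applied to an arbitrary subsequence, gives the strong convergence in $W^{1,k}_{\mathrm{loc}}(\B\setminus S_*)$. Since $S_*$ is a null set, $\D U_j\to\D U_*$ in measure on $\B$. Together with Theorem~\ref{thm_main}, this implies the strong convergence in $W^{1,r}(\B)$ for $r<k$ and the estimate \eqref{weak}. This proves (i).

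Along a further subsequence, $\mu_j=(k-p_j)|\D U_j|^{p_j}\Leb$ converges weakly in $\B$ to a measure $\mu_*$, which vanishes outside $S_*$ by (i). By Lemma~\ref{lem_density} and \eqref{morrey},
\[
cr^{n-k}\le\mu_*(\bar B_r(x))\le Cr^{n-k}\qquad\text{if }x\in S_*\text{ and }r<1-|x| .
\]
This proves (iv) when $n=k$. In general, the minimizers are stationary, which means that $\operatorname{div}(A_j\mu_j)=0$ for
\[
A_j=\mathrm{Id}-p_j\frac{\D U_j^{\top}\D U_j}{|\D U_j|^2}.
\]
In the limit we get $\operatorname{div}(A_*\mu_*)=0$, where $A_*$ is symmetric, $(1-k)\mathrm{Id}\le A_*\le\mathrm{Id}$ and $\operatorname{tr}A_*=n-k$. A measure with positive $(n-k)$-dimensional density that carries such a divergence-free tensor is the weight of a stationary rectifiable varifold, by the theorem of Ambrosio and Soner \cite[Theorem 3.8]{AS}. This last step is the one used in \cite{St,BVV} for $k=2$.
\end{proof}

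\begin{proof}[Proof of Theorem~\ref{thm_universal}]
Here $b=0$, and we only use \S\ref{sec_top} and \S\ref{sec_interior}, whose constants do not involve the boundary datum. By Proposition~\ref{prop_interior} and a covering, $(k-p)\int_{B_{3/4}(0)}|\D U|^p\le C$. Let $\Delta=\min\{\dist(\cdot,S(U)),\frac1{10}\}$. Lemma~\ref{lem_density} and Vitali's covering lemma give
\[
\Leb(B_{3/5}(0)\cap\{\Delta<s\})\le Cs^p\qquad\text{for every }s>0 .
\]
We apply Proposition~\ref{prop_interior} to the balls $B_{\Delta(x)/10}(x)$ of a Whitney covering of $B_{1/2}(0)\setminus S(U)$. It follows that
\[
\int_{B_{1/2}(0)\cap\{\Delta\ge s\}}|\D U|^{p+\varepsilon}\le C\int_{B_{3/5}(0)\cap\{\Delta\ge s/2\}}\Delta^{-p-\varepsilon}\le Cs^{-\varepsilon}.
\]
Taking $s=1/t$ and using Chebyshev's inequality, we conclude that
\[
\Leb(B_{1/2}(0)\cap\{|\D U|>t\})\le Cs^p+Ct^{-p-\varepsilon}s^{-\varepsilon}\le Ct^{-p}.\qedhere
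\]
\end{proof}

\end{document}
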